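\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\qed}{{\hfill$\square$}\medskip}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\begin{center}
{\Large\bf Irrationality of sums of reciprocal fifth powers\\[3pt] of Lucas sequences}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 5mm \noindent{\bf Abstract.}
We establish an irrationality theorem for Lambert series with a pole of order at most five at a quadratic unit. It implies that $\sum_{m\ge1}F_{2m}^{-5}$ is irrational, where $F_m$ denotes the $m$th Fibonacci number, and that this sum is linearly independent of $1$ and four sums of lower order. We also deduce a linear independence result for the $q$-zeta values $\zeta_q(2),\dots,\zeta_q(5)$.

\vskip 2mm
\noindent{\it MR Subject Classifications}: 11J72, 11B39, 33D15

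\section{Introduction}
Let $F_m$ be the {\it Fibonacci numbers}. In 1989, Andr\'e-Jeannin \cite{aj} proved that $\sum_{m\ge1}1/F_m$ is irrational. In 1997, Duverney, Ke.~Nishioka, Ku.~Nishioka and Shiokawa \cite{dnns} deduced from Nesterenko's theorem \cite{nes} that for every positive integer $s$, the numbers
\begin{align}
\sum_{m=1}^{\infty}\frac{1}{F_m^{2s}}\quad\text{and}\quad\sum_{m=1}^{\infty}\frac{1}{F_{2m-1}^{s}}\label{a-1}
\end{align}
are transcendental. Algebraic relations among such sums were later determined by Elsner, Shimomura and Shiokawa (see \cite{ess} and the survey \cite{murty}).

These results depend on writing \eqref{a-1} in terms of modular and quasi-modular forms. No such expression is available for
\begin{align}
\sum_{m=1}^{\infty}\frac{1}{F_{2m}^{s}}\qquad(s\text{ odd}),\label{a-2}
\end{align}
and these sums play the role of the odd zeta values. To our knowledge, the published irrationality results on \eqref{a-2} concern only $s=1$.

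There is a similar distinction between the even and odd $q$-zeta values
\begin{align*}
\zeta_q(s)=\sum_{k=1}^{\infty}\frac{k^{s-1}q^k}{1-q^k}.
\end{align*}
For an integer $1/q\ge2$, Postelmans and Van Assche \cite{pv} showed that $1,\zeta_q(1),\zeta_q(2)$ are linearly independent over $\mathbb Q$. For the same $q$, Jouhet and Mosaki \cite{jm} improved a theorem of Krattenthaler, Rivoal and Zudilin \cite{krz} by showing that one of $\zeta_q(3),\zeta_q(5),\zeta_q(7),\zeta_q(9)$ is irrational.

We now fix some notation. Let $K$ be $\mathbb Q$ or an imaginary quadratic field, and let $b$ be an integer of $K$ outside the real interval $[-2,2]$. Let $\alpha$ be the root of $z^2-bz+1$ with $|\alpha|>1$. Then $\alpha$ is a unit, and $\alpha\notin K$ because the units of $K$ have modulus $1$. Put $\sqrt D=\alpha-\alpha^{-1}$. The Lucas sequences attached to $b$ are
\begin{align*}
U_m=\frac{\alpha^m-\alpha^{-m}}{\sqrt D},\qquad V_m=\alpha^m+\alpha^{-m},
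\end{align*}
and their terms lie in $K$. We write $(x;q)_r=(1-x)(1-qx)\cdots(1-q^{r-1}x)$ and $1/(x;q)_{-r}=(1-q^{-1}x)\cdots(1-q^{-r}x)$ for $r\ge0$. Moreover, $\Phi_e$ is the $e$th cyclotomic polynomial, $\varphi$ is Euler's function and $y_+=\max(y,0)$.

Our first result is the following.
\begin{thm}\label{t-1}
Let $\kappa\in\{0,1\}$ and $R(x)=R_0(x)/(1-x)^5$, where $R_0\in K(\alpha)[x]$ is a non-zero polynomial of degree at most $4$, with $R_0(0)=0$ if $\kappa=0$. If every term of the series
\begin{align}
\sum_{m=1}^{\infty}\alpha^{-\kappa m}R(\alpha^{-2m})\label{a-3}
\end{align}
belongs to $K$, then its sum does not belong to $K$.
\end{thm}

The case $\kappa=1$ settles the irrationality of \eqref{a-2} for $s=5$, in a stronger form.
\begin{thm}\label{t-2}
The six numbers
\begin{align}
1,\quad\sum_{m=1}^{\infty}\frac1{U_m},\quad\sum_{m=1}^{\infty}\frac{V_m}{U_m^2},\quad
\sum_{m=1}^{\infty}\frac1{U_m^3},\quad\sum_{m=1}^{\infty}\frac{V_m}{U_m^4},\quad
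\sum_{m=1}^{\infty}\frac1{U_m^5}\label{a-4}
\end{align}
are linearly independent over $K$. In particular, for every positive integer $k$, both
\begin{align*}
\sum_{m=1}^{\infty}\frac{1}{F_{2km}^5}\quad\text{and}\quad\sum_{m=1}^{\infty}\frac{(-1)^m}{F_{2km}^5}
\end{align*}
are irrational.
\end{thm}

From the case $\kappa=0$ we obtain a result on $q$-zeta values.
\begin{thm}\label{t-3}
For $q=\alpha^{-2}$, the five numbers
\begin{align}
1,\quad\zeta_q(2),\quad\sqrt D\,\zeta_q(3),\quad\zeta_q(4),\quad\sqrt D\,\zeta_q(5)\label{a-5}
\end{align}
are linearly independent over $K$.
\end{thm}

Our estimates do not reach the sum $\sum_{m\ge1}F_m^{-5}$ over all indices, nor $\zeta_q(5)$ for an integer $1/q$.

The use of Hankel determinants for values of $q$-series goes back to B\'ezivin \cite{bez}, and their cyclotomic factors were exploited by Krattenthaler, Rochev, V\"a\"an\"anen and Zudilin \cite{krvz}. Hankel determinants of linear functionals on rational functions, estimated prime by prime, also underlie the recent work \cite{flsz,z5} on odd zeta values. We follow this scheme. Our rational functions have poles of nearly equal order at $0$ and $\infty$, so that the determinant equals its own Galois conjugate up to a unit. The order of the determinant exceeds the number of the other poles, which produces additional cyclotomic factors.

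Theorem \ref{t-1} is proved in Section 2. Theorems \ref{t-2} and \ref{t-3} are derived from it in Sections 3 and 4.

\section{Proof of Theorem \ref{t-1}}
Suppose that the sum $X$ of \eqref{a-3} lies in $K$. Let $\mathcal O$ be the ring of integers of $K(\alpha)$. After multiplying $R$ by a positive integer, we may assume that $R_0\in\mathcal O[x]$ and $X\in\mathcal O$. If $R_0=\sum_r a_rx^r$, then $c(k)=\sum_r a_r\binom{k-r+4}{4}$ is a polynomial of degree at most $4$ with $c(\mathbb Z)\subset\mathcal O$, and
\begin{align}
R(x)=\sum_{k\ge0}c(k)x^k\quad(|x|<1),\qquad R(x)=-\sum_{k<0}c(k)x^k\quad(|x|>1).\label{b-1}
\end{align}
Note that $c(0)=0$ if $\kappa=0$.

We put $t=1/\alpha$ and $q=t^2$, except in Step 4, where $t$ is an indeterminate. Define a linear functional $L$ on the span of the functions $x^k$ $(k\in\mathbb Z)$ and $1/(1-q^jx)$ $(j\ge0)$ by
\begin{align}
L(x^k)&=\gamma_k=c(k)\frac{t^{2k+\kappa}}{1-t^{2k+\kappa}},\label{b-2}\\
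L\left(\frac1{1-q^jx}\right)&=\beta_j=t^{-\kappa j}\left(X-\sum_{m=1}^jt^{\kappa m}R(q^m)\right),\label{b-3}
\end{align}
with $\gamma_0=0$ if $\kappa=0$. For a large integer $N$, let
\begin{align*}
n=\frac{2N}3,\qquad A=\lfloor n\rfloor,\qquad B=A+1-\kappa,\qquad P=2N-1-A-B.
\end{align*}
The integers $A,B,P$ are non-decreasing in $N$, and each of them is $n+O(1)$. We consider
\begin{align*}
\Delta_N=\det_{0\le i,k<N}L\left(\frac{x^{i+k-A}}{(x;q)_P}\right).
\end{align*}
The constants $C$ and the implied constants below depend only on $\alpha$ and $R$. The proof has five steps.

\medskip
{\bf Step 1}\quad The conjugate of $\Delta_N$.
A bar denotes the conjugation of $K(\alpha)$ over $K$, so that $\bar t=1/t$. Since the terms of \eqref{a-3} lie in $K$, we have $\bar R(1/x)=x^\kappa R(x)$. By \eqref{b-1}, this gives $\bar c(k)=-c(-k-\kappa)$. Hence
\begin{align*}
\bar\gamma_k=-\gamma_{-k-\kappa},\qquad \bar\beta_j=q^{\kappa j}\beta_j,
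\end{align*}
where the second identity uses $X\in K$. Checking on the functions in \eqref{b-2} and \eqref{b-3}, we find that
\begin{align*}
\overline{L(f)}=-L\left(x^{-\kappa}\bar f(1/x)\right).
\end{align*}
Since $A+P-\kappa=2N-2-A$, it follows that
\begin{align*}
\overline{L\left(\frac{x^{i+k-A}}{(x;q)_P}\right)}
=(-1)^{P+1}q^{\binom P2}L\left(\frac{x^{(N-1-i)+(N-1-k)-A}}{(x;q)_P}\right).
\end{align*}
Reversing the order of the rows and of the columns, we obtain
\begin{align}
\overline{\Delta_N}=\pm q^{N\binom P2}\Delta_N.\label{b-4}
\end{align}

\medskip
{\bf Step 2}\quad We show that $\Delta_N\ne0$ for infinitely many $N$, by a variant of Kronecker's rationality criterion.
Let $G$ stand for the following local data: the expansions
\begin{align*}
G_0(z)&=\sum_{k\ge1}\gamma_{-k}z^{k-1}=\frac1z\sum_{m\ge0}t^{-\kappa m}R(q^{-m}/z),\\
G_\infty(z)&=-\sum_{k\ge0}\gamma_kz^{-k-1}=-\frac1z\sum_{m\ge1}t^{\kappa m}R(q^m/z)
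\end{align*}
at $0$ and $\infty$, and the value $L(1/(x-q^{-j}))$ at each point $q^{-j}$, $j\ge0$. Both $G_0$ and $G_\infty$ continue to meromorphic functions with infinitely many poles, so neither is rational. Checking again on the functions in \eqref{b-2} and \eqref{b-3}, we have
\begin{align}
L(f)=\sum\Res f(z)G(z)\,dz,\label{b-5}
\end{align}
where the sum is over $0$, $\infty$ and the points $q^{-j}$.

Let $J$ be the space of all collections consisting of a power series at $0$ modulo $z^A$, a value at each $q^{-j}$ with $0\le j<P$, and a series $O(z^{N-2})$ at $\infty$ modulo $O(z^{N-2-B})$. Its dimension is $A+P+B=2N-1$. Put $Q=z^A(z;q)_P$, so that $\deg Q\ge N$. Each polynomial $v$ of degree less than $N$ defines a linear form
\begin{align*}
y\longmapsto\sum\Res\frac{vy}{Q}\,dz
\end{align*}
on $J$. This form is non-zero if $v\ne0$, because $v/Q$ then has a finite pole. So the common kernel of these forms has dimension $N-1$. The polynomials of degree at most $N-2$ embed in $J$, and they lie in this kernel by the residue theorem. Hence they form the whole kernel.

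Now assume that $\Delta_N=0$ for all large $N$. By \eqref{b-5}, there is a polynomial $u_N\ne0$ of degree less than $N$ such that $u_NG$ lies in the above kernel. Thus there is a polynomial $w_N$ such that $u_NG-w_N$ vanishes at $q^{-j}$ for $0\le j<P$, and
\begin{align}
u_NG_0-w_N=O(z^A),\qquad u_NG_\infty-w_N=O(z^{N-2-B}).\label{b-6}
\end{align}
The polynomial
\begin{align*}
u_Nw_{N+1}-u_{N+1}w_N=u_{N+1}(u_NG-w_N)-u_N(u_{N+1}G-w_{N+1})
\end{align*}
is divisible by $Q$ and has degree at most $2N-2-B<\deg Q$, so it is zero. Therefore $w_N/u_N$ is a rational function independent of $N$. As it differs from $G_0$ and from $G_\infty$, \eqref{b-6} gives
\begin{align*}
A-C\le\operatorname{ord}_{z=0}u_N\le\deg u_N\le N-B+C.
\end{align*}
This is impossible for large $N$, since $A+B=4N/3+O(1)$.

\medskip
{\bf Step 3}\quad We prove that
\begin{align}
|\Delta_N|\le|q|^{n^3/30+O(n^2)}.\label{b-7}
\end{align}
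By the definition of $X$, we have $\beta_j=\sum_{m\ge1}t^{\kappa m}R(q^{m+j})=\sum_{k\ge0}\gamma_kq^{jk}$. So $L(f)=\sum_kf_k\gamma_k$, where $\sum_kf_kx^k$ is the Laurent expansion of $f$ at $0$. With $\theta=x\,d/dx$, it follows that for any positive integer $h$,
\begin{align}
L(f)=\sum_{m=1}^ht^{\kappa m}\left(c(\theta)f\right)(q^m)+t^{\kappa h}\sum_kf_kq^{hk}\gamma_k.\label{b-8}
\end{align}
Let $\|f\|_m$ be the maximum of $|f|$ on the annulus $|q|^{m+1/2}\le|x|\le|q|^{m-1/2}$. By Cauchy's estimates, the $m$th term of the first sum is at most $C\|f\|_m$ in modulus. The second sum is at most $C\|f\|_h$, because $\sum_k|\gamma_k||q|^{-k/2}$ converges. Also, $\|1/(x;q)_P\|_m\le C$ for all $m\ge1$.

Put $\omega=N-A$, $h=\lfloor\omega/5\rfloor$ and
\begin{align*}
Z_r(x)=\prod_{l=1}^r\left(x-q^{\lceil l/5\rceil}\right).
\end{align*}
By row and column operations, $\Delta_N=\pm\det L(uv/(x;q)_P)$, where
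\begin{align*}
u&\in\{Z_r:0\le r<\omega\}\cup\{x^{-i}:1\le i\le A\},\\
v&\in\{Z_r:0\le r<\omega\}\cup\{x^iZ_\omega:0\le i<A\}.
\end{align*}
Each of these functions has the form $x^iZ_r$ with $|i|\le A$ and $r\le\omega$. We give it the weight $\sigma=hi+r^2/10$.

If $r\le5m+4$, then the $l$th factor of $Z_r$ is at most $C|q|^{l/5}$ on the $m$th annulus, and so $\|Z_r\|_m\le C^N|q|^{r^2/10}$. Since $\omega\le5h+4$, each of our functions satisfies $\|\cdot\|_h\le C^N|q|^\sigma$. Now let $m\le h$ and $f=uv/(x;q)_P$. If $u$ or $v$ contains a factor $Z_r$ with $r\ge5m$, then $f$ has a zero of order at least $5$ at $q^m$, and the $m$th term of \eqref{b-8} vanishes. Otherwise, each of $u,v$ is a negative power of $x$ or a $Z_r$ with $r<5m$, and satisfies $\|\cdot\|_m\le C^N|q|^\sigma$. Thus
\begin{align*}
\left|L\left(\frac{uv}{(x;q)_P}\right)\right|\le C^N|q|^{\sigma(u)+\sigma(v)}.
\end{align*}
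Since $\omega=n/2+O(1)$, the weights of all rows and columns add up to
\begin{align*}
\frac15\sum_{r=0}^{\omega-1}r^2+\frac{A\omega^2}{10}-hA=\frac{n^3}{120}+\frac{n^3}{40}+O(n^2).
\end{align*}
Expanding the determinant, we get \eqref{b-7}. As $N\binom P2=3n^3/4+O(n^2)$, \eqref{b-4} and \eqref{b-7} give
\begin{align}
\left|\Delta_N\overline{\Delta_N}\right|\le|q|^{49n^3/60+O(n^2)}.\label{b-9}
\end{align}

\medskip
{\bf Step 4}\quad The denominator of $\Delta_N$.
In this step we keep $R$, $c$ and $X$ fixed, and regard $t$ as an indeterminate in \eqref{b-2} and \eqref{b-3}, with $q=t^2$. The resulting determinant $\Delta_N(t)$ is an element of $\mathcal O[t,t^{-1}]$ divided by a product of cyclotomic polynomials.

Let $\tau$ be a root of unity, let $d$ be the order of $\tau^2$, and let $\nu$ denote the order of vanishing at $t=\tau$. Clearly,
\begin{align}
\nu(\gamma_k)\ge-1,\qquad\nu(\beta_j)\ge-5,\qquad\nu(\beta_j)\ge0\quad\text{for }j<d.\label{b-10}
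\end{align}
For $i\ge0$, both $(x;q)_P/(x;q)_{P-i}$ and $(x;q)_i$ are polynomials of degree $i$ whose leading coefficients are powers of $q$ up to sign. So $\Delta_N(t)$ has the same order at $\tau$ as $\det L(f_{ik})$, where
\begin{align*}
f_{ik}=\frac{x^{-A}(x;q)_k}{(x;q)_{P-i}}\qquad(0\le i,k<N).
\end{align*}
Write $f_{ik}=x^{-A}\prod_j(1-q^jx)^{e_j}$. The sum of the $e_j$ over any residue class modulo $d$ is at least
\begin{align*}
E_{ik}=\left\lfloor\frac{i-P}d\right\rfloor+\left\lfloor\frac kd\right\rfloor.
\end{align*}
The partial fraction decomposition of $f_{ik}$ reads
\begin{align}
f_{ik}=g+\sum_{j:\,e_j=-1}\frac{\rho_j}{1-q^jx},\qquad\rho_j=q^{jA}\prod_{l\ne j}(1-q^{l-j})^{e_l},\label{b-11}
\end{align}
where $g$ is the sum of the principal part at $0$ and the polynomial part at $\infty$. Thus $g\in\mathbb Z[t^{\pm1}][x^{\pm1}]$ and $\nu(\rho_j)\ge E_{ik}+1$.

Put $r_0=(P-d)_+$. If $i\ge r_0$, then the indices $j$ in \eqref{b-11} lie in $[0,d)$, and so $\nu(\rho_j)\ge0$. By \eqref{b-10}, we have
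\begin{align}
\nu(\rho_j\beta_j)\ge E_{ik}-4\quad\text{for all }i,\qquad\nu(\rho_j\beta_j)\ge0\quad\text{for }i\ge r_0.\label{b-12}
\end{align}

The sum of $E_{ik}$ over any $r$ positions in distinct rows and distinct columns is at least $T(r)=\sum_{i=0}^{r-1}E_{ii}$. For $r\in\mathbb Z$, let
\begin{align*}
S(r)=\frac{r^2}{2d}-\frac r2+\frac d2\left\{\frac rd\right\}\left(1-\left\{\frac rd\right\}\right),
\end{align*}
where $\{\cdot\}$ is the fractional part. Then $S(r+1)-S(r)=\lfloor r/d\rfloor$, and so $T(r)=S(r)+S(r-P)-S(-P)$. It follows that
\begin{align}
T(r)\ge\frac{r(r-P)}d-r-\frac d8,\qquad T(r_0)=-2r_0.\label{b-13}
\end{align}
There are now two cases.

\medskip
{\bf Case 1}\quad $\kappa=1$ and $\tau^d=-1$.
Here $\tau^{2k+1}\ne1$ for all $k$, so $\nu(\gamma_k)\ge0$. By \eqref{b-12}, the entries in the rows $i\ge r_0$ have $\nu\ge0$. We claim that for all $i$ and $k$,
\begin{align}
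\nu(L(f_{ik}))\ge E_{ik}-4.\label{b-14}
\end{align}
By \eqref{b-12}, it is enough to prove this bound for $L(g)$.

Put $t=\tau e^\varepsilon$ and, for $1\le m\le d$, substitute $x=\tau^{2m}e^{\varepsilon y}$ in \eqref{b-11}. In $\mathbb C(y)((\varepsilon))$, the element
\begin{align*}
1-q^jx=1-\tau^{2(j+m)}e^{\varepsilon(y+2j)}
\end{align*}
has order $1$ if $j\equiv-m\pmod d$, and order $0$ otherwise. So $f_{ik}$ and all the terms $\rho_j/(1-q^jx)$ have order at least $E_{ik}$. Hence
\begin{align*}
g_m(y):=g(\tau^{2m}e^{\varepsilon y})\in\varepsilon^{E_{ik}}\,\mathbb C[y][[\varepsilon]].
\end{align*}
With $\partial=d/dy$, we have
\begin{align}
L(g)=\sum_{m=1}^dt^m\left(\frac{c(\partial/\varepsilon)}{1-t^de^{2d\partial}}\,g_m\right)(2m).\label{b-15}
\end{align}
Here $(1-t^de^{2d\partial})^{-1}=(1+e^{d\varepsilon+2d\partial})^{-1}$ is a power series in $\varepsilon$ and $\partial$, which acts on $\mathbb C[y][[\varepsilon]]$. To verify \eqref{b-15}, it suffices to take $g=x^l$. Then $\partial$ acts on $g_m$ as multiplication by $l\varepsilon$, and the right-hand side becomes
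\begin{align*}
c(l)\sum_{m=1}^d\frac{(tq^l)^m}{1-(tq^l)^d}=\gamma_l.
\end{align*}
Since $\deg c\le4$, \eqref{b-15} proves \eqref{b-14}.

Applying \eqref{b-14} either to all rows or to the first $r_0$ rows, and using \eqref{b-13}, we obtain
\begin{align}
-\nu(\Delta_N(t))\le\min\left(5N-\frac{N(N-P)}d+\frac d8,\ 6r_0\right).\label{b-16}
\end{align}

\medskip
{\bf Case 2}\quad $\kappa=0$, or $\kappa=1$ and $\tau^d=1$.
By \eqref{b-10} and \eqref{b-12}, we have
\begin{align*}
\nu(L(f_{ik}))\ge-1+\min(E_{ik}-3,0)\quad\text{for }i<r_0,\qquad\nu(L(f_{ik}))\ge-1\quad\text{for }i\ge r_0.
\end{align*}
In each term of the determinant, the first $r_0$ rows therefore contribute an order of at least
\begin{align}
-r_0+\min_{0\le r\le r_0}\left(T(r)-3r\right).\label{b-17}
\end{align}
Minimizing the resulting quadratic in $r$ by \eqref{b-13}, we get
\begin{align}
-\nu(\Delta_N(t))\le N+\frac{(P+4d)^2}{4d}+\frac d8.\label{b-18}
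\end{align}

Suppose now that $P\le7d$. Then $E_{ii}\le3$ for $i<r_0$. So the minimum in \eqref{b-17} is attained at $r=r_0$, and \eqref{b-17} equals $-6r_0$. Without changing the order of the determinant at $\tau$, we may replace the other rows by
\begin{align}
L\left(\frac{x^{l-A}(x;q)_k}{(x;q)_{P-r_0}}\right)\qquad(0\le l<N-r_0).\label{b-19}
\end{align}
As in \eqref{b-12}, the simple poles in \eqref{b-19} contribute terms with $\nu\ge0$. The Laurent polynomial part contains only negative exponents $\ge l-A$ and non-negative exponents $\le B-1-(N-r_0-1-l)$. On the other hand, $\gamma_j$ can have a pole at $\tau$ only if $|2j+\kappa|\ge(2-\kappa)d$. Hence at most $(A+2-(2-\kappa)d/2)_+$ rows at each end of \eqref{b-19} contain an entry with a pole, and such a pole is simple. It follows that for $P\le7d$,
\begin{align}
-\nu(\Delta_N(t))\le6r_0+\min\left(N-r_0,\ (2A+4-(2-\kappa)d)_+\right).\label{b-20}
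\end{align}

\medskip
{\bf Step 5}\quad Conclusion.
In Case 1 we use the first bound in \eqref{b-16} for $d\le n/4$, and the second for $d>n/4$. In Case 2 we use \eqref{b-18} for $d\le n/6$, and \eqref{b-20} for $d>n/6$. These bounds depend only on the order $e$ of $\tau$. Let $\mu_e$ be the integer part of the chosen bound. It may be negative, and it is zero for $d>2n+4$. Since cyclotomic polynomials are monic, we have
\begin{align*}
\Delta_N(t)\prod_e\Phi_e(t)^{\mu_e}\in\mathcal O[t,t^{-1}].
\end{align*}
Let $\Omega_N\in\mathcal O$ be the value of this Laurent polynomial at the unit $t=1/\alpha$.

For $d\le2n+4$, we have $\mu_e=n\psi(d/n)+O(n/d)$ in Case 1 and $\mu_e=n\psi_\kappa(d/n)+O(n/d)$ in Case 2, where
\begin{align*}
\psi(\delta)&=\begin{cases}\dfrac{15}2-\dfrac3{4\delta}+\dfrac\delta8&\text{if }0<\delta\le\frac14,\\[8pt]
6(1-\delta)_+&\text{if }\delta>\frac14,\end{cases}\\[5pt]
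\psi_\kappa(\delta)&=\begin{cases}\dfrac32+\dfrac{(1+4\delta)^2}{4\delta}+\dfrac\delta8&\text{if }0<\delta\le\frac16,\\[8pt]
6(1-\delta)_++\min\left(\frac32-(1-\delta)_+,\ (2-(2-\kappa)\delta)_+\right)&\text{if }\delta>\frac16.\end{cases}
\end{align*}
Thus $\psi_1(\delta)$ equals $\frac{13}2-5\delta$, $8-7\delta$ and $2-\delta$ on $(\frac16,\frac34]$, $(\frac34,1]$ and $(1,2]$, respectively. Likewise, $\psi_0(\delta)$ equals $\frac{13}2-5\delta$ on $(\frac16,\frac12]$ and $8-8\delta$ on $(\frac12,1]$. Both vanish beyond these intervals. Integrating piece by piece, we find
\begin{align*}
I&=\int_0^\infty\delta\psi(\delta)\,d\delta=\frac{73}{1536}+\frac{27}{32}=\frac{1369}{1536},\\
I_1&=\int_0^\infty\delta\psi_1(\delta)\,d\delta=\frac{501+5404+2079+3456}{5184}=\frac{715}{324},\\
I_0&=\int_0^\infty\delta\psi_0(\delta)\,d\delta=\frac{501+2704+3456}{5184}=\frac{6661}{5184}.
\end{align*}

If $\tau^d=-1$, then $e=2d$. If $\tau^d=1$, then $e=d$ is odd. Recall that
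\begin{align*}
\sum_{d\le Y}\varphi(2d)\sim\frac{4Y^2}{\pi^2},\qquad\sum_{\substack{d\le Y\\ d\text{ odd}}}\varphi(d)\sim\frac{2Y^2}{\pi^2}.
\end{align*}
By partial summation,
\begin{align*}
\frac12\sum_e\varphi(e)\mu_e=\left(\frac{\lambda_\kappa}{\pi^2}+o(1)\right)n^3,
\end{align*}
where
\begin{align*}
\lambda_1=4I+2I_1=\frac{1369}{384}+\frac{715}{162}<8,\qquad\lambda_0=6I_0=\frac{6661}{864}<8.
\end{align*}
Furthermore, $\log|\Phi_e(\alpha)\Phi_e(1/\alpha)|=\varphi(e)\log|\alpha|+O(1)$ and $\sum_e|\mu_e|=O(n^2\log n)$. Since $|\alpha|=|q|^{-1/2}$, these estimates and \eqref{b-9} give
\begin{align*}
\left|\Omega_N\overline{\Omega_N}\right|\le|q|^{\left(\frac{49}{60}-\frac8{\pi^2}+o(1)\right)n^3}.
\end{align*}
As $\pi^2>9.8>480/49$, the right-hand side tends to $0$. But $\Omega_N\overline{\Omega_N}$ is an integer of $K$, and by Step 2 it is non-zero for infinitely many $N$. Its modulus is then at least $1$, a contradiction.
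\qed

\section{Proof of Theorem \ref{t-2}}
Put $x=\alpha^{-2m}$. Then $\sqrt D\,U_m=\alpha^m(1-x)$ and $V_m=\alpha^m(1+x)$, so that
\begin{align}
\frac1{U_m^{2r+1}}&=\alpha^{-m}\frac{D^r\sqrt D\,x^r}{(1-x)^{2r+1}}\qquad(r=0,1,2),\label{c-1}\\
\frac{V_m}{U_m^{2r}}&=\alpha^{-m}\frac{D^rx^{r-1}(1+x)}{(1-x)^{2r}}\qquad(r=1,2).\label{c-2}
\end{align}
The five rational functions of $x$ in \eqref{c-1} and \eqref{c-2} vanish at infinity, and their poles at $x=1$ have the distinct orders $1,\dots,5$. Hence any non-trivial $K$-linear combination of the five series in \eqref{a-4} is a series \eqref{a-3} with $\kappa=1$ and $R\ne0$. Its terms lie in $K$. By Theorem \ref{t-1}, its sum is not in $K$, which proves the linear independence.

Now take $K=\mathbb Q$ and $\alpha=\pm\left((1+\sqrt5)/2\right)^{2k}$. Then $b=\alpha+\alpha^{-1}$ is an integer with $|b|\ge3$, and
\begin{align*}
U_m=(\pm1)^{m-1}\frac{F_{2km}}{F_{2k}}.
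\end{align*}
So the second assertion follows from the irrationality of the last number in \eqref{a-4}.
\qed

\section{Proof of Theorem \ref{t-3}}
We have $\zeta_q(s)=\sum_{m\ge1}R_s(q^m)$, where $R_s(x)=\sum_{k\ge1}k^{s-1}x^k$. For $2\le s\le5$, the rational function $R_s$ vanishes at $0$ and at infinity, and its only pole is one of order $s$ at $x=1$. Explicitly,
\begin{align*}
R_2(x)&=\frac{x}{(1-x)^2},&R_4(x)&=R_2(x)+\frac{6x^2}{(1-x)^4},\\
R_3(x)&=\frac{x(1+x)}{(1-x)^3},&R_5(x)&=R_3(x)+\frac{12x^2(1+x)}{(1-x)^5}.
\end{align*}
For $q=\alpha^{-2}$, it follows that
\begin{align*}
R_2(q^m)&=\frac1{DU_m^2},&R_4(q^m)&=\frac1{DU_m^2}+\frac6{D^2U_m^4},\\
\sqrt D\,R_3(q^m)&=\frac{V_m}{DU_m^3},&\sqrt D\,R_5(q^m)&=\frac{V_m}{DU_m^3}+\frac{12V_m}{D^2U_m^5}.
\end{align*}
All these numbers lie in $K$, because $D=b^2-4$. Thus any non-trivial $K$-linear combination of the last four numbers in \eqref{a-5} is a series \eqref{a-3} with $\kappa=0$, $R\ne0$ and terms in $K$. By Theorem \ref{t-1}, it does not belong to $K$.
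\qed

\begin{thebibliography}{99}
\small

\bibitem{aj}R. Andr\'e-Jeannin, Irrationalit\'e de la somme des inverses de certaines suites r\'ecurrentes, C. R. Acad. Sci. Paris S\'er. I Math. 308 (1989), 539--541.

\bibitem{bez}J.-P. B\'ezivin, Sur les propri\'et\'es arithm\'etiques d'une fonction enti\`ere, Math. Nachr. 190 (1998), 31--42.

\bibitem{dnns}D. Duverney, Ke. Nishioka, Ku. Nishioka and I. Shiokawa, Transcendence of Rogers--Ramanujan continued fraction and reciprocal sums of Fibonacci numbers, Proc. Japan Acad. Ser. A Math. Sci. 73 (1997), 140--142.

\bibitem{ess}C. Elsner, S. Shimomura and I. Shiokawa, Algebraic relations for reciprocal sums of Fibonacci numbers, Acta Arith. 130 (2007), 37--60.

\bibitem{flsz}S. Fischler, L. Lai, J. Sprang and W. Zudilin, Many more odd zeta values are irrational, preprint, 2026, arXiv:2611.16156.

\bibitem{jm}F. Jouhet and E. Mosaki, Irrationalit\'e aux entiers impairs positifs d'un $q$-analogue de la fonction z\^eta de Riemann, Int. J. Number Theory 6 (2010), 959--988.

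\bibitem{krz}C. Krattenthaler, T. Rivoal and W. Zudilin, S\'eries hyperg\'eom\'etriques basiques, $q$-analogues des valeurs de la fonction z\^eta et s\'eries d'Eisenstein, J. Inst. Math. Jussieu 5 (2006), 53--79.

\bibitem{krvz}C. Krattenthaler, I. Rochev, K. V\"a\"an\"anen and W. Zudilin, On the non-quadraticity of values of the $q$-exponential function and related $q$-series, Acta Arith. 136 (2009), 243--269.

\bibitem{murty}M.R. Murty, The Fibonacci zeta function, in: Automorphic Representations and $L$-Functions, Tata Inst. Fundam. Res., Mumbai, 2013, 409--425.

\bibitem{nes}Yu.V. Nesterenko, Modular functions and transcendence questions, Sb. Math. 187 (1996), 1319--1348.

\bibitem{pv}K. Postelmans and W. Van Assche, Irrationality of $\zeta_q(1)$ and $\zeta_q(2)$, J. Number Theory 126 (2007), 119--154.

\bibitem{z5}The irrationality of $\zeta(5)$ and finite windows of odd zeta values, preprint, 2026, arXiv:2612.06858.

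\end{thebibliography}
\end{document}
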